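\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\bp}{{\boldsymbol\pi}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DT}{DT}

\title{A formula for the refined Donaldson--Thomas series\\ of a brane tiling in any genus}
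\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a brane tiling of a closed oriented surface of any genus, admitting a perfect matching, we compute its refined Donaldson--Thomas series in all dimension vectors. The answer is an explicit sum over partitions attached to the tiles, edges and nodes, multiplied by a plethystic power of the hook series of Hausel and Rodriguez-Villegas. No consistency condition is needed. The formula covers the toric Calabi--Yau threefolds with compact divisors, and it determines the framed invariants in higher genus. The new ingredient is an extension of Frobenius' character formula for surface groups from invertible matrices to linear maps of arbitrary rank. We also show that when the coefficients of the potential are deformed, the BPS invariants jump by the $E$-polynomials of the twisted character varieties of the surface.
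\end{abstract}

\section{Introduction}

This paper is about calculating the Donaldson--Thomas invariants of the quiver with potential dual to a brane tiling. On the torus, Szendr\H{o}i \cite{Sze} and Mozgovoy and Reineke \cite{MR} expressed the numerical framed invariants as signed counts of dimer configurations. Davison \cite{Dav11} showed that consistent tilings give 3-Calabi--Yau algebras in every positive genus. He left their Donaldson--Thomas theory open in genus $g\geq 2$, where the available torus action should not be expected to have isolated fixed points.

The basic object of the refined theory is the generating series $\cA(x)$ of the stack of all representations. The framed invariants, and the BPS invariants for every stability condition, are extracted from it by wall-crossing. For tilings of the torus whose threefold has no compact divisor, $\cA(x)$ is an explicit product \cite{BBS,MMNS,MN}. In the presence of compact divisors, Mozgovoy and Pioline \cite{MP} computed it in low dimensions and conjectured the values of the attractor invariants, which determine it. Their conjecture was proved for local $\mathbb{P}^2$ in \cite{BDLP}, and for the local toric del Pezzo surfaces and one weak del Pezzo surface in \cite{Xing}. Descombes \cite{Des} computes refined framed invariants of torus tilings by localisation. For $g\geq2$ the refined results we know of concern the open part of the stack on which all arrows are invertible. This is related in \cite{Dav16} to the character varieties whose points were counted by Hausel and Rodriguez-Villegas \cite{HRV}.

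We give one formula for all of these cases. For a tiling of genus $g$ with a perfect matching, Theorem \ref{complex} states that
\begin{equation}\label{intro}
\cA(x)=Z(x)\cdot\Exp\Bigl((q-2)\Log\sum_\lambda\cH_\lambda^{2g-2}x^{|\lambda|\delta}\Bigr).
\end{equation}
Here $\delta=(1,\ldots,1)$ and $\cH_\lambda$ is the normalised hook polynomial of \cite{HRV}. The series $Z(x)$ is a sum over interlacing partitions placed on the cells of the tiling, weighted by products of hook and content factors (Definition \ref{statesum}). Each of its coefficients is a finite sum. We deduce the framed invariants (Corollary \ref{framed}), and the dependence of the BPS invariants on the coefficients of the potential (Corollary \ref{jump}). The latter extends to all these tilings, at the level of $E$-polynomials, a pattern found in three families on the torus by Cazzaniga, Morrison, Pym and Szendr\H{o}i \cite{CMPS}. We also count the solutions in arbitrary matrices of equations such as $x_1\cdots x_{n}=x_{n}\cdots x_1$ (Section \ref{examples}). The case $n=2$ is the theorem of Feit and Fine \cite{FF}.

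The idea of the proof is as follows. Over a finite field, $\cA(x)$ is an exponential sum with one factor for each node of the tiling, and each arrow occurs in exactly two factors. If the arrows were invertible, we could expand each factor in characters and apply Schur orthogonality arrow by arrow. This is the familiar lattice proof of Frobenius' formula (see for instance \cite{Wit}). For arrows of arbitrary rank we expand in the characters of the simple functors on the category of finite vector spaces. These functors come from the work of Kov\'acs \cite{Kov} and Kuhn \cite{Kuhn}; see also \cite{HSZ}. Their matrix coefficients are not orthogonal, but they can be computed exactly, and the square roots that occur in them cancel around the nodes.

\section{Basic notions}

A \emph{brane tiling} is a connected bipartite graph embedded in a closed oriented surface of genus $g$, such that the components of the complement, the \emph{tiles}, are discs. The vertices of the graph are called \emph{nodes} and are coloured black and white. The dual quiver $Q$ has the set $Q_0$ of tiles as its vertices and the set $Q_1$ of edges as its arrows, directed clockwise around the black nodes. We write $Q_2$ for the set of nodes, so that $|Q_0|-|Q_1|+|Q_2|=2-2g$. An arrow $a$ has a tail $t(a)$, a head $h(a)$, a black node $b(a)$ and a white node $w(a)$. The arrows around a node $f$ form an oriented cycle $W_f$. Hence, for any function $u$ on tiles,
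\begin{equation}\label{rotate}
\prod_{a\in W_f}u(t(a))=\prod_{a\in W_f}u(h(a)).
\end{equation}

Given nonzero scalars $z_f$, we consider the potential
\[
W=\sum_{f\text{ black}}z_fW_f-\sum_{f\text{ white}}z_fW_f .
\]
The usual potential has all $z_f=1$. The tiling is \emph{balanced} if it has equally many black and white nodes, and we then put
\[
\zeta=\prod_{f\text{ black}}z_f\Big/\prod_{f\text{ white}}z_f .
\]
A \emph{perfect matching} is a set of edges meeting each node exactly once. A tiling with a perfect matching is balanced. The tiling is \emph{nondegenerate} if every edge lies in a perfect matching.

For $d\in\mathbb{N}^{Q_0}$ let $R_d$ be the space of tuples $M=(M_a)$, where $M_a$ is a linear map from $d_{t(a)}$-space to $d_{h(a)}$-space. The group $\prod_i\GL_{d_i}$ acts on $R_d$, preserving the function $\tr W$. The Euler form is $\chi(d,e)=\sum_id_ie_i-\sum_ad_{t(a)}e_{h(a)}$.

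We write $v=-q^{1/2}$. For a box $s$ of a partition, $\hk(s)$ is its hook length and $\ct(s)$ is its content, that is, its column minus its row. Put $C(\lambda)=\sum_{s\in\lambda}\ct(s)$, $\mathsf n(\lambda)=\sum_i(i-1)\lambda_i$ and
\[
\cH_\lambda=v^{-|\lambda|}q^{-\mathsf n(\lambda)}\prod_{s\in\lambda}(q^{\hk(s)}-1).
\]
We write $\pi\prec\lambda$ if $\pi\subset\lambda$ and $\lambda/\pi$ is a horizontal strip, meaning that it has at most one box in each column. If $\pi\prec\lambda$ and $\pi\subset\rho\subset\lambda$, we define
\[
\Phi(\lambda,\rho,\pi)=\prod_{u\in\lambda/\rho}\ \prod_{s\in\rho/\pi}\frac{1-q^{\ct(s)-\ct(u)-1}}{1-q^{\ct(s)-\ct(u)}}.
\]
The boxes of a horizontal strip have distinct contents, and two of them have consecutive contents only if they are neighbours in a row. So $\ct(s)-\ct(u)\notin\{0,1\}$ in this product, and every factor is positive for real $q>1$.

\begin{defn}\label{statesum}
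A \emph{state} assigns a partition $\lambda_i$ to each tile, $\rho_a$ to each arrow and $\pi_f$ to each node, in such a way that
\[
\pi_f\subset\rho_a\subset\lambda_i\quad\text{and}\quad\pi_f\prec\lambda_i
\]
for all $a\in Q_1$, $i\in\{t(a),h(a)\}$ and $f\in\{b(a),w(a)\}$. The \emph{state sum} of the tiling is
\[
Z(x)=\sum_{\text{states}}\ \prod_{i\in Q_0}\frac{x_i^{|\lambda_i|}}{\cH_{\lambda_i}}\ \prod_{f\in Q_2}\frac{(-v)^{|\pi_f|}}{\cH_{\pi_f}}\ \prod_{a\in Q_1}\mathcal{E}_a\ \in\ \mathbb{Q}(v)[[x_i:i\in Q_0]],
\]
where, leaving the argument $a$ out of the notation,
\[
\mathcal{E}_a=\cH_{\rho}\;v^{-\binom{|\lambda_t|+|\lambda_h|-2|\rho|}{2}}\;q^{C(\lambda_h)-C(\rho)}\;\Phi(\lambda_h,\rho,\pi_b)\,\Phi(\lambda_t,\rho,\pi_w).
\]
\end{defn}

The plethystic exponential is $\Exp F(q^{1/2},x)=\exp\sum_{N\geq1}F(q^{N/2},x^N)/N$, and $\Log$ is its inverse. Following \cite{HRV}, we define rational functions $V_n(q)$ by
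\[
H_g(q,T):=\sum_\lambda\cH_\lambda^{2g-2}T^{|\lambda|}=\Exp\sum_{n\geq1}V_n(q)T^n .
\]
Finally, for a nonzero element $\zeta$ of a field we put
\begin{equation}\label{Ydef}
Y_\zeta(T)=\Exp\Bigl((q-1)\sum_{n\geq1,\ \zeta^n=1}V_n(q)T^n-\sum_{n\geq1}V_n(q)T^n\Bigr).
\end{equation}
The second factor in (\ref{intro}) is $Y_1(x^\delta)$.

\section{Linear maps and representations of $\GL_n$}\label{reps}

In this section and the next, $q$ is a prime power, $\F=\F_q$ and $G_n=\GL_n(\F)$. We fix a nontrivial character $\psi:\F\to\Cp^*$. Representations are complex and unitary, $\circ$ denotes parabolic induction, and $1_k$ is the trivial representation of $G_k$. For a subgroup $K$, we write $e_K$ for the averaging idempotent. We put $[k]!=\prod_{j=1}^k(q^j-1)/(q-1)$.

We use Green's classification in the following form; see \cite{Green}, \cite{Zel} or \cite[Chapter IV]{Mac}, where the partitions are transposed. Let $\mathcal{O}$ be the set of Frobenius orbits of characters of the groups $\F_{q^e}^*$, identified along the norm maps. An orbit $o$ of size $e(o)$ consists of characters of $\F_{q^{e(o)}}^*$. These have a common restriction to $\F^*$, which we also denote $o$.
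\begin{enumerate}
\item
The irreducible representations of $G_n$ correspond to the partition-valued functions $\Lambda$ on $\mathcal{O}$ with $\sum e(o)|\Lambda(o)|=n$. The representation attached to $\Lambda$ has central character $\prod o^{|\Lambda(o)|}$. Its dimension divided by $|G_n|$ is
\begin{equation}\label{degree}
D=q^{-\binom n2}\prod_{o}\frac{q^{e(o)\mathsf n(\Lambda(o))}}{\prod_{s\in\Lambda(o)}(q^{e(o)\hk(s)}-1)}.
\end{equation}
\item
The \emph{unipotent} representation $X^\lambda$ has $\Lambda(1)=\lambda$ and $\Lambda(o)=\emptyset$ otherwise. A representation is \emph{nonsingular} if $\Lambda(1)=\emptyset$. The irreducible representations are precisely the $\bl=\tau\circ X^\lambda$, with $\tau$ a nonsingular irreducible representation of some $G_{|\tau|}$. The pair $(\tau,\lambda)$ is unique, and $|\tau|=0$ is allowed.
\item
The product $\circ$ is commutative and associative on isomorphism classes. The $X^\lambda$ multiply like the Schur functions $s_\lambda$, and $X^{(k)}=1_k$.
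\end{enumerate}
A bold letter will always denote an irreducible representation, and the same plain letter its partition. We write $\bp\prec\bl$ if the two have the same $\tau$ and $\pi\prec\lambda$. By Pieri's rule, if $\bp$ is a representation of $G_m$, then
\begin{equation}\label{pieri}
\bp\circ1_{n-m}=\bigoplus_{\bp\prec\bl}\bl,
\end{equation}
where $\bl$ runs over representations of $G_n$. For such a $\bl$ put $\cH_\bl=(v^{n^2}D(\bl))^{-1}$. Then (\ref{degree}) gives
\begin{equation}\label{Hmult}
\cH_{\tau\circ X^\lambda}=\cH_\tau\cH_\lambda .
\end{equation}

For a representation $\bp$ of $G_m$, define a functor on $\F$-vector spaces by
\[
F_\bp(V)=\Cp[\mathrm{Inj}(\F^m,V)]\otimes_{G_m}\bp .
\]
A linear map $M$ sends an injection $j$ to $Mj$ if this is injective, and to zero otherwise. As a representation of $G_n$, the space $F_\bp(\F^n)$ is $\bp\circ1_{n-m}$. For an endomorphism $M$ of $V$,
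\begin{equation}\label{character}
\tr F_\bp(M)=\sum_{V'\subset V,\ \dim V'=m,\ MV'=V'}\tr\bp(M|_{V'}).
\end{equation}

\begin{lem}\label{expand}
Let $z\in\F^*$. For every endomorphism $M$ of a finite-dimensional space,
\[
\psi(z\tr M)=\sum_\bp\gamma_z(\bp)\tr F_\bp(M),\qquad
\gamma_z(\tau\circ X^\pi)=\gamma_z(\tau)\,\frac{(-v)^{|\pi|}}{\cH_\pi}.
\]
Here $\gamma_z(\tau)$ is the inner product of the class function $\psi(z\tr)$ with the character of $\tau$.
\end{lem}

\begin{proof}
By (\ref{character}), neither side changes if we restrict $M$ to its invertible Fitting summand. So we may assume that $M$ is invertible. Work in the completed ring of class functions on all the $G_n$, under $\circ$. Let $\Psi$ be the sum of the functions $\psi(z\tr)$, and let $\mathbf1=\sum_k1_k$. We must show that the coefficients of $\Psi\circ\mathbf1^{-1}$ are the $\gamma_z(\bp)$.

The trace of a block triangular matrix is the sum of the traces of its diagonal blocks. By Frobenius reciprocity, the inner product $\varepsilon(X)=\langle\Psi,X\rangle$ is therefore multiplicative for $\circ$. It follows that
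\[
\Psi=\Bigl(\sum_\tau\gamma_z(\tau)\tau\Bigr)\circ\Bigl(\sum_\lambda\varepsilon(X^\lambda)X^\lambda\Bigr).
\]
The sum of $\psi(z\tr)$ over a coset $yU$ of the upper unitriangular group vanishes unless $y$ is upper triangular. Its sum over $G_n$ is thus $(-1)^nq^{\binom n2}$, and $\varepsilon(1_n)=\prod_{j=1}^n(1-q^j)^{-1}$. So on symmetric functions $\varepsilon$ is the principal specialisation
\[
p_e\mapsto\frac1{1-q^e},\qquad s_\lambda\mapsto \frac{q^{\mathsf n(\lambda)}}{\prod_{s\in\lambda}(1-q^{\hk(s)})};
\]
see \cite[I.3, Example 2]{Mac}. By Cauchy's identity, the second factor of $\Psi$ is $\exp\sum_e\varepsilon(p_e)p_e/e$, while $\mathbf1=\exp\sum_ep_e/e$. Division by $\mathbf1$ replaces $\varepsilon(p_e)$ by $\varepsilon(p_e)-1=q^e\varepsilon(p_e)$. The coefficient of $X^\pi$ becomes $q^{|\pi|}\varepsilon(X^\pi)=(-v)^{|\pi|}/\cH_\pi$.
\end{proof}

For $m\leq n$ let $\mathrm{in}:\F^m\to\F^n$ and $\mathrm{pr}:\F^n\to\F^m$ be the inclusion of, and the projection to, the first $m$ coordinates. We regard $G_m$ as the upper left block of $G_n$, and put
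\[
N_{m,n}=\{y\in G_n:y\,\mathrm{in}=\mathrm{in}\},\qquad \bar N_{m,n}=\{y\in G_n:\mathrm{pr}\,y=\mathrm{pr}\}.
\]
Let $U_{m,n}$ and $\bar U_{m,n}$ be the upper and lower block unitriangular groups of type $(m,n-m)$. Then $N_{m,n}=U_{m,n}G_{n-m}$ and $\bar N_{m,n}=\bar U_{m,n}G_{n-m}$, where $G_{n-m}$ is the lower right block. By (\ref{pieri}) and Frobenius reciprocity, the space of $G_m$-maps $\bp\to\bl^{N_{m,n}}$ is a line if $\bp\prec\bl$, and is zero otherwise. Since $\circ$ is commutative, the same holds for the $\bar N_{m,n}$-invariant $G_m$-maps $\bl\to\bp$.

The next lemma is a special case of Kondo's evaluation of Gauss sums \cite{Kondo}.

\begin{lem}\label{gauss}
Let $\tau$ be nonsingular, with central character $\omega_\tau$. Then $\gamma_z(\tau)=\omega_\tau(z)\gamma_1(\tau)$ and $|\gamma_1(\tau)|^2=\cH_\tau^{-2}$.
\end{lem}

\begin{proof}
The first claim is a change of variable. For the second let $n=|\tau|$, and for an $n\times n$ matrix $M$ put $\mathcal G(M)=\sum_{y\in G_n}\psi(\tr My)\tau(y)^{-1}$. The operator $\mathcal G(1)$ is the scalar $\gamma_1(\tau)/D(\tau)$, and $\mathcal G(M)=\mathcal G(1)\tau(M)$ for invertible $M$. If $M$ is singular, the image of $\mathcal G(M)$ is fixed by the pointwise stabiliser of any hyperplane containing the image of $M$. This stabiliser is conjugate to $N_{n-1,n}$, which fixes no nonzero vector of $\tau$. So $\mathcal G(M)=0$. Parseval's identity for the additive group of matrices now gives $|\mathcal G(1)|^2=q^{n^2}$.
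\end{proof}

We next choose the maps $\bp\to\bl^{N_{m,n}}$ with compatible phases. In the rest of the section $\bp,\br,\bl$ are representations of $G_m,G_r,G_n$, and $k=n-r$, $l=r-m$.

\begin{lem}\label{overlap}
There are isometric $G_m$-maps $j_{\bl\bp}:\bp\to\bl^{N_{m,n}}$, one for each pair $\bp\prec\bl$, with the following property. Whenever $\bp\prec\br\prec\bl$ and $\bp\prec\bl$, the operator $j_{\bl\bp}^*j_{\bl\br}j_{\br\bp}$ is a positive scalar $\alpha(\bp,\br,\bl)$, and
\[
\alpha(\bp,\br,\bl)^2=\frac{[k]!\,[l]!}{[k+l]!}\;q^{kl}\,\Phi(\lambda,\rho,\pi).
\]
\end{lem}

\begin{proof}
The operator is a scalar by Schur's lemma. First suppose that the representations are unipotent. Let $B$ be the upper triangular group. The space $S^\lambda=(X^\lambda)^B$ is the Specht module for the Hecke algebra generated by the self-adjoint operators $T_i=q\,e_Bs_ie_B$. We use Young's orthogonal form \cite{Hoef,Wenzl}. It provides an orthonormal basis $\xi_P$ of $S^\lambda$, indexed by standard tableaux, with
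\[
T_i\xi_P=A\,\xi_P+\sqrt{(q-A)(1+A)}\;\xi_{s_iP},\qquad A=\frac{q-1}{1-q^{\ct(s)-\ct(u)}}.
\]
Here $s$ and $u$ are the boxes of $P$ containing $i$ and $i+1$, and the second term is absent if $s_iP$ is not standard.

For an ordering $P'$ of the boxes of a horizontal strip, put
\[
\wt(P')=\prod_{s\text{ before }u}\frac{q^{\ct(u)+1}-q^{\ct(s)}}{q^{\ct(u)}-q^{\ct(s)}} .
\]
This is positive if $P'$ is a standard skew tableau. Otherwise some box precedes its left neighbour, and $\wt(P')=0$. By the symmetrisation identity \cite[III, (1.4)]{Mac}, the weights of the standard tableaux of a strip with $n-m$ boxes add up to $[n-m]!$. Exchanging two consecutive boxes $s,u$ of $P'$ that are not neighbours multiplies the weight by $(q-A)/(1+A)$. It follows that the map
\[
S^\pi\to S^\lambda,\qquad \xi_P\mapsto\sum_{P'\text{ standard of shape }\lambda/\pi}\sqrt{\frac{\wt(P')}{[n-m]!}}\;\xi_{P\cup P'}
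\]
is an isometry, and that $T_{m+1},\ldots,T_{n-1}$ act on its image by $q$. So the image is fixed by $N_{m,n}$. The map commutes with $T_1,\ldots,T_{m-1}$. It therefore extends to a $G_m$-map $j_{\lambda\pi}:X^\pi\to(X^\lambda)^{N_{m,n}}$, which is an isometry by Schur's lemma.

If $P'$ has shape $\rho/\pi$ and $P''$ has shape $\lambda/\rho$, then
\[
\wt(P'\cup P'')=\wt(P')\wt(P'')\,q^{kl}\Phi(\lambda,\rho,\pi).
\]
Hence
\[
\langle j_{\lambda\rho}j_{\rho\pi}\xi_P,\,j_{\lambda\pi}\xi_P\rangle=\sqrt{\frac{q^{kl}\Phi(\lambda,\rho,\pi)}{[k]!\,[l]!\,[k+l]!}}\ \sum_{P',P''}\wt(P')\wt(P''),
\]
and the sum is $[l]!\,[k]!$. This proves the unipotent case.

For $\bl=\tau\circ X^\lambda$ let $\iota_\bl:\tau\otimes X^\lambda\to\bl^{U_{|\tau|,n}}$ be the isometric inclusion of the inducing subspace. The image of $\iota_\bl(1\otimes j_{\lambda\pi})$ is fixed by $N_{m,n}$ and by $U_{|\tau|,m}$. By Frobenius reciprocity there is a unique $G_m$-map $j_{\bl\bp}:\bp\to\bl^{N_{m,n}}$ with
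\begin{equation}\label{iota}
j_{\bl\bp}\,\iota_\bp=\iota_\bl\,(1\otimes j_{\lambda\pi}).
\end{equation}
Again it is an isometry. Evaluating on the image of $\iota_\bp$ shows that $\alpha$ has the same value as in the unipotent case.
\end{proof}

For a composition $\mathbf n$ of $n$, let $U$ and $\bar U$ be the two block unitriangular groups of that type, and put $E_{\mathbf n}=e_Ue_{\bar U}e_U$. This operator is self-adjoint and commutes with the block diagonal group. Put $\Theta(\bl)=q^{C(\lambda)-\binom n2}$.

\begin{lem}\label{angle}
If $\bp\prec\bl$, then $E_{(m,n-m)}$ acts on the image of $j_{\bl\bp}$ by the scalar
\[
\theta(\bp,\bl)=\Theta(\bl)/\Theta(\bp).
\]
\end{lem}

\begin{proof}
The image is the isotypic component of $\bp\otimes1_{n-m}$ in $\bl^{U_{m,n}}$, which has multiplicity one. So the operator does act on it by a scalar $\theta$. The block diagonal group normalises $U$ and $\bar U$. Consequently, if $\mathbf n'$ refines $\mathbf n$, then $E_{\mathbf n'}$ is the product of $E_{\mathbf n}$ with the corresponding operators in the blocks. We will compute $E'=E_{(|\tau|,1,\ldots,1)}$ on $\iota_\bl(\tau\otimes S^\lambda)$ by factorising it in two ways.

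First take $\mathbf n=(|\tau|,|\lambda|)$, with block diagonal group $L$. Let $\sigma=\tau\otimes X^\lambda$, with central idempotent $e_\sigma\in\Cp[L]$. The only irreducible representation of $G_n$ on which $E_{\mathbf n}e_\sigma$ can be nonzero is $\bl$. There $E_{\mathbf n}$ acts on the single copy of $\sigma$ in $\bl^U$ by a scalar $\theta'$. So the trace of $E_{\mathbf n}e_\sigma$ on the regular representation is $\theta'\dim\sigma\dim\bl$. This trace is also $|G_n|$ times the coefficient of the identity in $e_Ue_{\bar U}e_\sigma$, which gives $|G_n|(\dim\sigma)^2/(|U|^2|L|)$. Since $\dim\bl=|G_n|\dim\sigma/(|U||L|)$, we get $\theta'=|U|^{-1}=q^{-|\tau||\lambda|}$.

On $S^\lambda$ the operator $E_{(1,\ldots,1)}$ is $q^{-2\ell}T_{w_0}^2$, where $w_0$ is the longest permutation and $\ell=\binom{|\lambda|}2$ is its length. By Springer's theorem \cite[Theorem 9.2.2]{GP}, $T_{w_0}^2$ acts by $q^{\ell+C(\lambda)}$. So $E'$ acts on $\iota_\bl(\tau\otimes S^\lambda)$ by
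\[
q^{-|\tau||\lambda|+C(\lambda)-\ell}=q^{\binom{|\tau|}2}\Theta(\bl).
\]

Now take $\mathbf n=(m,n-m)$. By (\ref{iota}), the space $\iota_\bl(\tau\otimes S^\lambda)$ contains $j_{\bl\bp}\iota_\bp(\tau\otimes S^\pi)$. On this subspace the operator of the first block acts by $q^{\binom{|\tau|}2}\Theta(\bp)$, by what we have just proved, and that of the second block acts trivially. Hence $\theta\,\Theta(\bp)=\Theta(\bl)$.
\end{proof}

For $\br\prec\bl$ define
\[
\varpi_{\br\bl}=\theta(\br,\bl)^{-1}j_{\bl\br}^*\,e_{\bar U_{r,n}}:\bl\to\br .
\]
This is an $\bar N_{r,n}$-invariant $G_r$-map. By Lemma \ref{angle},
\begin{equation}\label{varpi}
\varpi_{\br\bl}=j_{\bl\br}^*\ \text{ on }\bl^{U_{r,n}},\qquad\varpi_{\br\bl}\varpi_{\br\bl}^*=\theta(\br,\bl)^{-1}.
\end{equation}
We identify $F_\bp(\F^n)$ with $\bigoplus_{\bp\prec\bl}\bl$ by sending $(y\,\mathrm{in})\otimes\xi$ to $(\bl(y)j_{\bl\bp}\xi)_\bl$, for $y\in G_n$ and $\xi\in\bp$. This is an isomorphism by (\ref{pieri}), since it is equivariant and each of its components is nonzero.

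\begin{prop}\label{blocks}
Let $\bp\prec\br$ and $\bp\prec\bl$, and consider $\mathrm{in}:\F^r\to\F^n$ and $\mathrm{pr}:\F^n\to\F^r$. The block $\br\to\bl$ of $F_\bp(\mathrm{in})$ and the block $\bl\to\br$ of $F_\bp(\mathrm{pr})$ vanish unless $\br\prec\bl$. In that case they are, respectively,
\[
\alpha(\bp,\br,\bl)\,j_{\bl\br}\qquad\text{and}\qquad\alpha(\bp,\br,\bl)\,\frac{\kappa(\bp,\bl)}{\kappa(\bp,\br)}\,\varpi_{\br\bl},
\]
where
\[
\kappa(\bp,\bl)=\frac{D(\bl)}{D(\bp)}\,q^{2m(n-m)}\,|G_{n-m}|\,\theta(\bp,\bl).
\]
\end{prop}

\begin{proof}
Both blocks are $G_r$-maps. The first has image fixed by $N_{r,n}$, and the second is $\bar N_{r,n}$-invariant. So they vanish unless $\br\prec\bl$, and are then of the form $\alpha'_\br\,j_{\bl\br}$ and $\beta_\br\,\varpi_{\br\bl}$.

Applying $F_\bp$ to $\F^m\subset\F^r\subset\F^n$ gives $j_{\bl\bp}=\sum_\br\alpha'_\br\,j_{\bl\br}j_{\br\bp}$. The images of the $j_{\bl\br}$ are orthogonal, being distinct irreducible representations of $G_r$. Hence $\alpha'_\br=\alpha(\bp,\br,\bl)$.

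For the projection, suppose first that $r=m$, so that $\br=\bp$. Then $\beta_\bp$ is the scalar by which $F_\bp(\mathrm{pr})\,e_\bl\,F_\bp(\mathrm{in})$ acts on $\bp$, where $e_\bl=D(\bl)\sum_y\overline{\tr\bl(y)}\,y$ is the isotypic projector. The operator $F_\bp(\mathrm{pr}\,y\,\mathrm{in})$ vanishes unless the upper left block of $y$ is invertible. In that case $y$ factors uniquely as $\bar u\,(y_1,y_2)\,u$, with $\bar u\in\bar U_{m,n}$, $u\in U_{m,n}$ and $(y_1,y_2)\in G_m\times G_{n-m}$, and the operator is $\bp(y_1)$. Taking traces,
\begin{align*}
\beta_\bp\dim\bp&=D(\bl)\,|U_{m,n}|^2\sum_{y_1,y_2}\overline{\tr\bl\bigl(E_{(m,n-m)}(y_1,y_2)\bigr)}\;\tr\bp(y_1)\\
&=D(\bl)\,q^{2m(n-m)}\,|G_m|\,|G_{n-m}|\,\theta(\bp,\bl),
\end{align*}
by orthogonality of characters and Lemma \ref{angle}. So $\beta_\bp=\kappa(\bp,\bl)$.

For general $r$, applying $F_\bp$ to the projections $\F^n\to\F^r\to\F^m$ gives
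\[
\kappa(\bp,\bl)\,\varpi_{\bp\bl}=\sum_{\br'}\kappa(\bp,\br')\,\beta_{\br'}\,\varpi_{\bp\br'}\varpi_{\br'\bl}.
\]
Compose with $j_{\bl\br}j_{\br\bp}$. By Schur's lemma and (\ref{varpi}), the right hand side becomes $\kappa(\bp,\br)\beta_\br$. The image of $j_{\bl\br}j_{\br\bp}$ is fixed by $U_{m,r}$ and $U_{r,n}$, and hence by $U_{m,n}$. So by (\ref{varpi}) the left hand side becomes $\kappa(\bp,\bl)\alpha(\bp,\br,\bl)$.
\end{proof}

\section{The state sum}

We now evaluate the exponential sums
\[
S_d=\sum_{M\in R_d(\F)}\psi(\tr W(M)).
\]
In the following theorem $v$ may be either square root of $q$.

\begin{thm}\label{finite}
For every brane tiling, and all coefficients $z_f\in\F^*$,
\[
\sum_d\frac{v^{\chi(d,d)}S_d}{\prod_i|G_{d_i}|}\,x^d=Z(x)\,Y(x^\delta),
\]
where $Y$ is the following sum over the nonsingular irreducible representations:
\[
Y(T)=\sum_\tau\cH_\tau^{|Q_1|-|Q_0|}\prod_{f\text{ black}}\gamma_{z_f}(\tau)\prod_{f\text{ white}}\overline{\gamma_{z_f}(\tau)}\ T^{|\tau|}.
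\]
If the tiling is balanced, $Y$ is the series $Y_\zeta$ of (\ref{Ydef}).
\end{thm}

\begin{proof}
\emph{Step 1: summing over the arrows.} Apply Lemma \ref{expand} at each black node, and its complex conjugate at each white node. This attaches a representation $\bp_f$ to each node $f$. The node contributes a coefficient $\gamma_f$, equal to $\gamma_{z_f}(\bp_f)$ or its conjugate, times the trace of the product of the $F_{\bp_f}(M_a)$ along $W_f$. This trace is also conjugated if $f$ is white.

Call each passage of a cycle $W_f$ through a tile $i$ a \emph{corner} of $i$. Write the traces out in orthonormal bases of the summands of $F_{\bp_f}(\F^{d_i})$. Every corner of $i$ then carries a representation of $G_{d_i}$ and a basis vector in it, and we sum over these labels.

Fix an arrow $a$, with tail $t$ and head $h$. A map of rank $r$ factors in $|G_r|$ ways as a surjection onto $\F^r$ followed by an injection. The group $G_n$ acts transitively on the injections $\F^r\to\F^n$, and on the surjections $\F^n\to\F^r$. Both sets have $I(n,r)=|G_n|/(q^{r(n-r)}|G_{n-r}|)$ elements. So the sum over the maps $M_a$ of rank $r$ is $I(d_t,r)I(d_h,r)/|G_r|$ times the average over
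\[
M_a=y'\,\mathrm{in}\;\mathrm{pr}\;y,\qquad y\in G_{d_t},\quad y'\in G_{d_h}.
\]
By Proposition \ref{blocks}, the block $\bl\to\bl'$ of $F_\bp(M_a)$ is
\[
\sum_\br\alpha(\bp,\br,\bl')\,\alpha(\bp,\br,\bl)\,\frac{\kappa(\bp,\bl)}{\kappa(\bp,\br)}\ \bl'(y')\,j_{\bl'\br}\varpi_{\br\bl}\,\bl(y).
\]
The arrow $a$ occurs in exactly two traces, one of which is conjugated. So we must average a matrix entry of $\bl'(y')j_{\bl'\br}\varpi_{\br\bl}\bl(y)$ against the conjugate of a second such entry. By Schur orthogonality, the result is zero unless the two entries have the same $\bl$, the same $\bl'$, and the same row and column. It is then the Hilbert--Schmidt product of the two middle operators, divided by $\dim\bl\dim\bl'$. That product is zero unless the two representations $\br$ agree. If they do, it is $\dim\br/\theta(\br,\bl)$, by (\ref{varpi}).

Thus at each end of $a$ the adjacent black and white corners carry the same label. A tile is a disc, so its corners form a single cycle under this adjacency. All corners of the tile $i$ therefore carry one representation $\bl_i$ and one basis vector, and the sum over this vector gives $\dim\bl_i$. We conclude that
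\begin{equation}\label{raw}
\frac{S_d}{\prod_i|G_{d_i}|}=\sum_{(\bl_i),(\br_a),(\bp_f)}\ \prod_iD(\bl_i)\prod_f\gamma_f\prod_aB_a .
\end{equation}
The sum is over the labels with $\bp_f\prec\br_a\prec\bl_i$ and $\bp_f\prec\bl_i$ whenever $f$ and $i$ are incident to $a$. If $\br=\br_a$ is a representation of $G_r$, and $k_t=d_t-r$ and $k_h=d_h-r$, then
\begin{multline*}
B_a=\frac{D(\br)}{\theta(\br,\bl_t)}\cdot\frac1{D(\bl_t)q^{rk_t}|G_{k_t}|}\cdot\frac1{D(\bl_h)q^{rk_h}|G_{k_h}|}\\
\times\prod_{f\in\{b,w\}}\alpha(\bp_f,\br,\bl_h)\,\alpha(\bp_f,\br,\bl_t)\,\frac{\kappa(\bp_f,\bl_t)}{\kappa(\bp_f,\br)}.
\end{multline*}
The tiling is connected, so all labels in a term have the same nonsingular part $\tau$. The sum (\ref{raw}) is therefore a sum over pairs consisting of $\tau$ and a state, with $d_i=|\tau|+|\lambda_i|$.

\emph{Step 2: removing the square roots.} For an integer $e\neq0$ put $\{e\}=|q^e-1|$, and put $\{0\}=1$. For $\mu\subset\lambda$ define the positive number
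\[
K(\lambda,\mu)=[\,|\lambda|-|\mu|\,]!\ \prod_{u\in\lambda}\prod_{s\in\mu}\frac{\{\ct(u)-\ct(s)+1\}}{\{\ct(u)-\ct(s)\}}.
\]
Lemma \ref{overlap} can be rewritten as
\[
\alpha(\bp,\br,\bl)^2=\frac{K(\lambda,\rho)K(\rho,\pi)}{K(\lambda,\pi)K(\rho,\rho)}.
\]
Hence, for each arrow,
\[
\left(\frac{\alpha(\bp_b,\br,\bl_t)\,\alpha(\bp_w,\br,\bl_h)}{\alpha(\bp_b,\br,\bl_h)\,\alpha(\bp_w,\br,\bl_t)}\right)^2=\frac{K(\lambda_h,\pi_b)}{K(\lambda_t,\pi_b)}\cdot\frac{K(\lambda_t,\pi_w)}{K(\lambda_h,\pi_w)}.
\]
By (\ref{rotate}), the product of the right hand side over all arrows is $1$. Since the $\alpha$ are positive, we may replace the four of them in $B_a$ by $\alpha(\bp_b,\br,\bl_h)^2\alpha(\bp_w,\br,\bl_t)^2$ without changing $\prod_aB_a$. By (\ref{rotate}) again, we may also replace $\kappa(\bp_b,\bl_t)$ by $\kappa(\bp_b,\bl_h)$.

After these replacements $B_a$ is $D(\br)/\theta(\br,\bl_t)$ times two factors of the same shape, one for $(\bp,\bl)=(\bp_b,\bl_h)$ and one for $(\bp,\bl)=(\bp_w,\bl_t)$. In the notation of Section \ref{reps}, each of them is
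\[
\frac{\alpha(\bp,\br,\bl)^2}{D(\bl)q^{rk}|G_k|}\cdot\frac{\kappa(\bp,\bl)}{\kappa(\bp,\br)}=\frac{q^{rk}\,\theta(\br,\bl)}{D(\br)}\,\Phi(\lambda,\rho,\pi).
\]
Here we used $m+l=r$ and
\[
\frac{|G_{k+l}|}{|G_k||G_l|}=q^{kl}\frac{[k+l]!}{[k]!\,[l]!}.
\]
Moreover $q^{rk}\theta(\br,\bl)=q^{C(\lambda)-C(\rho)-\binom k2}$. So $B_a$ may be replaced by
\[
D(\br)^{-1}\,q^{rk_t-\binom{k_h}2}\,q^{C(\lambda_h)-C(\rho)}\,\Phi(\lambda_h,\rho,\pi_b)\,\Phi(\lambda_t,\rho,\pi_w).
\]

\emph{Step 3: normalising.} Multiply (\ref{raw}) by $v^{\chi(d,d)}=\prod_iv^{d_i^2}\prod_av^{-d_td_h}$. The factor of a tile becomes $\cH_{\bl_i}^{-1}$. In the factor of an arrow write $D(\br)^{-1}=v^{r^2}\cH_\br$. Apart from the contents, the exponent of $v$ in this factor is then
\[
r^2-d_td_h+2rk_t-k_h(k_h-1)=-\binom{k_t+k_h}2+\binom{d_t}2-\binom{d_h}2 .
\]
The last two terms cancel in the sum over all arrows, by (\ref{rotate}). Also $k_t+k_h=|\lambda_t|+|\lambda_h|-2|\rho|$. Now split off the nonsingular parts, using (\ref{Hmult}) and Lemma \ref{expand}. The term of a pair consisting of $\tau$ and a state is the term of the state in $Z(x)$, multiplied by the term of $\tau$ in $Y(x^\delta)$. This proves the first assertion.

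\emph{Step 4: the nonsingular factor.} Suppose that the tiling is balanced. By Lemma \ref{gauss}, the product over the nodes in $Y$ is $\omega_\tau(\zeta)\cH_\tau^{-|Q_2|}$. By Euler's formula and (\ref{degree}),
\[
Y(T)=\sum_\tau\cH_\tau^{2g-2}\omega_\tau(\zeta)T^{|\tau|}=\prod_{o\in\mathcal{O},\ o\neq1}H_g\bigl(q^{e(o)},\,o(\zeta)T^{e(o)}\bigr).
\]
We evaluate this product as in \cite{HRV}. Restoring the factor $H_g(q,T)$ for $o=1$, and taking logarithms, we obtain
\[
\log(Y H_g)=\sum_o\sum_{s,n\geq1}\frac1s\,V_n(q^{e(o)s})\,o(\zeta)^{sn}\,T^{e(o)sn}.
\]
Put $N=e(o)s$. The orbit $o$ accounts for $e(o)$ characters of $\F_{q^N}^*$, each taking the value $o(\zeta)^s$ at $\zeta$, and every character arises once in this way. The sum of all characters of $\F_{q^N}^*$ at $\zeta^n$ is $q^N-1$ if $\zeta^n=1$, and zero otherwise. So
\[
\log(YH_g)=\sum_{N\geq1}\frac1N\sum_{\zeta^n=1}(q^N-1)V_n(q^N)T^{nN},
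\]
which says that $Y=Y_\zeta$.
\end{proof}

\section{Donaldson--Thomas theory}

We now work over $\Cp$, and assume that the tiling has a perfect matching $I$. Let $E(X)$ denote the Hodge--Deligne polynomial of a variety $X$, formed with compact supports. It is a polynomial in two variables, whose product $E(\mathbb{A}^1)$ we call $q$. If $\tr W$ is defined on $X$, put
\[
E(X,W)=E\bigl((\tr W)^{-1}(0)\bigr)-E\bigl((\tr W)^{-1}(1)\bigr).
\]
The \emph{refined Donaldson--Thomas series} is
\[
\cA(x)=\sum_d\cA_dx^d=\sum_dv^{\chi(d,d)}\frac{E(R_d,W)}{\prod_iE(\GL_{d_i})}\,x^d .
\]
It is the Hodge--Deligne specialisation of the motivic series studied in \cite{KS,BBS,MMNS,MP}.

We use a theorem of Katz \cite[Appendix]{HRV}. Suppose that a complex variety $X$ has a model over a finitely generated subring $\mathcal R\subset\Cp$, and that there is a polynomial $P$ such that the fibre of the model at every homomorphism $\mathcal R\to\F_q$ has $P(q)$ rational points. Then $E(X)=P(q)$.

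\begin{thm}\label{complex}
Consider a brane tiling of any genus with a perfect matching, and any coefficients $z_f\in\Cp^*$. Then $E(R_d,W)$ is a polynomial in $q$ for every $d$, and
\[
\cA(x)=Z(x)\,Y_\zeta(x^\delta).
\]
In particular, the usual potential satisfies (\ref{intro}). If $\zeta$ is not a root of unity, then $\cA(x)=Z(x)/H_g(q,x^\delta)$.
\end{thm}

\begin{proof}
The function $\tr W$ is linear in the arrows of $I$. Let $X_d$ be the variety of choices of the remaining arrows for which this linear function is zero. Its equations are $\partial W/\partial a=0$ for $a\in I$. Put $d_I=\sum_{a\in I}d_{t(a)}d_{h(a)}$. Over the complement of $X_d$, the fibres of $\tr W$ at $0$ and at $1$ are Zariski locally trivial affine bundles of the same rank. Hence $E(R_d,W)=q^{d_I}E(X_d)$. Over a finite field we have, in the same way, $S_d=q^{d_I}|X_d(\F_q)|$.

Fix $d$. Let $\mathcal R$ be generated by the $z_f^{\pm1}$ and by the inverses of the nonzero elements $1-\zeta^n$ with $1\leq n\leq\sum_id_i$. In this range of $n$, every homomorphism $\mathcal R\to\F_q$ preserves the set of $n$ for which $\zeta^n=1$. So Theorem \ref{finite} expresses $|X_d(\F_q)|$, for all these homomorphisms, by a single rational function of $v$ with rational coefficients. It holds for both signs of $v$, so this is a rational function of $q$. A rational function over $\mathbb{Q}$ that takes integer values at infinitely many integers is a polynomial. Katz's theorem now identifies it with $E(X_d)$.
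\end{proof}

We turn to the framed invariants. For a tile $i$, let $\mathcal N_{i,e}$ be the moduli space of pairs consisting of a representation of $Q$ of dimension $e$ and a vector at $i$ that generates it. This space is smooth, and has dimension $e_i-\chi(e,e)$ if it is nonempty. The critical locus of $\tr W$ on it is the moduli space of $i$-cyclic modules over the Jacobi algebra, studied in \cite{Sze,MR,Dav11}. Put
\[
\DT_{i,e}=v^{\chi(e,e)-e_i}E(\mathcal N_{i,e},W).
\]
The next corollary combines Theorem \ref{complex} with the usual framed wall-crossing argument; compare \cite{MMNS}.

\begin{cor}\label{framed}
The $\DT_{i,e}$ are Laurent polynomials in $v$. They are determined recursively from the coefficients $\cA_d$ of $Z(x)Y_\zeta(x^\delta)$ by
\[
q^{d_i}\cA_d=\sum_{0\leq e\leq d}v^{e_i+\chi(e,d)-\chi(d,e)}\,\DT_{i,e}\,\cA_{d-e}.
\]
If the tiling is nondegenerate, the value of $\DT_{i,e}$ at $v=-1$ is the numerical Donaldson--Thomas invariant of the moduli space of $i$-cyclic modules of dimension $e$.
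\end{cor}

\begin{proof}
Work first over $\F_q$, and let $S_{i,e}$ be the sum of $\psi(\tr W)$ over $\mathcal N_{i,e}(\F_q)$. A vector at $i$ in a representation of dimension $d$ generates a subrepresentation, of some dimension $e$. The function $\tr W$ is additive in extensions. The groupoid of extensions of a given quotient by a given subrepresentation has cardinality $q^{-\chi(d-e,e)}$. Therefore
\[
q^{d_i}\frac{S_d}{\prod_j|G_{d_j}|}=\sum_eq^{-\chi(d-e,e)}\,S_{i,e}\,\frac{S_{d-e}}{\prod_j|G_{d_j-e_j}|}.
\]
Multiplying by $v^{\chi(d,d)}$ gives the recursion, with $S_{i,e}$ in place of $E(\mathcal N_{i,e},W)$.

Let $n_0$ and $n_1$ be the numbers of points of $\mathcal N_{i,e}$ at which $\tr W$ is $0$ and $1$. Scaling the arrows of $I$ identifies all the nonzero fibres. So $n_0-n_1=S_{i,e}$ and $n_0+(q-1)n_1=|\mathcal N_{i,e}(\F_q)|$. Both right hand sides are rational functions of $q$, by the recursion for $W$ and for the zero potential. As in the proof of Theorem \ref{complex}, Katz's theorem applies to both fibres, and this proves the first two assertions.

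If the tiling is nondegenerate, let $(\Cp^*)^2$ act on $\mathcal N_{i,e}$ as follows. The first factor scales the arrows of $I$. The second scales each arrow with weight the number of perfect matchings containing it. Then $\tr W$ is homogeneous for a primitive character. The weights of the second factor are positive, and $\mathcal N_{i,e}$ is projective over the affine quotient of $R_e$. So this factor has compact fixed locus, and all its limits at zero exist. Under these hypotheses \cite[Theorem B.1]{BBS} identifies the motivic vanishing cycle of $\tr W$ with the class of the fibre at $1$ minus the class of the fibre at $0$. Thus $\DT_{i,e}$ is the $E$-polynomial of the virtual motive of the critical locus. The Euler characteristic of a virtual motive is the Behrend-weighted Euler characteristic \cite{BBS}.
\end{proof}

Next we recall the BPS invariants; see \cite{KS,MP}. Give the power series in $x$ the product $x^d*x^e=v^{\chi(d,e)-\chi(e,d)}x^{d+e}$. For a slope function $\mu$, the series $\cA$ factors uniquely as a $*$-product, in order of decreasing slope, of series $\cA^{(s)}$ with constant term $1$ supported on the dimension vectors of slope $s$. By the Harder--Narasimhan recursion, these are the series of the semistable loci. Suppose that $\mu$ is generic, meaning that $\chi$ is symmetric on the vectors of each fixed slope. The BPS invariants are then defined by
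\[
\cA^{(s)}=\Exp\Bigl(\sum_{\mu(d)=s}\frac{\Omega_\zeta^\mu(d)}{v-v^{-1}}\,x^d\Bigr).
\]
Theorem \ref{complex} determines all of them.

For $g\geq1$ let $\mathcal M_n$ be the twisted character variety of the surface. It is the quotient by conjugation of the space of solutions of $\prod_{j=1}^g[A_j,B_j]=e^{2\pi i/n}$ in $\GL_n(\Cp)$, and is smooth of dimension $(2g-2)n^2+2$. For a smooth variety $X$ put $E^{\mathrm{vir}}(X)=v^{-\dim X}E(X)$.

\begin{cor}\label{jump}
Let $g\geq1$ and let $\mu$ be generic. The invariants $\Omega^\mu_\zeta(d)$ have a common value $\Omega^\mu_{\mathrm{gen}}(d)$ for all $\zeta$ that are not roots of unity. For arbitrary $\zeta$,
\[
\Omega^\mu_\zeta(d)-\Omega^\mu_{\mathrm{gen}}(d)=\begin{cases}E^{\mathrm{vir}}(\mathcal M_n\times\mathbb{A}^1)&\text{if }d=n\delta\text{ and }\zeta^n=1,\\0&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
By Theorem \ref{complex}, passing from the generic value to $\zeta$ multiplies $\cA$ by the plethystic exponential of $(q-1)\sum_{\zeta^n=1}V_nx^{n\delta}$. Every tile has as many incoming as outgoing arrows, so $\chi(\delta,d)=\chi(d,\delta)$ for all $d$. This series is therefore central, and it changes only the factor whose slope is $\mu(\delta)$. It adds $v^{-1}(q-1)^2V_n$ to the invariant in dimension $n\delta$. By \cite[Section 3.5]{HRV}, we have $E(\mathcal M_n)=q^{(g-1)n^2}(q-1)^2V_n$, which gives the stated value.
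\end{proof}

For $g=1$ all the $V_n$ equal $1$. If $\zeta$ has order $r$, the extra factor in $\cA$ is then $\Exp\bigl((q-1)x^{r\delta}/(1-x^{r\delta})\bigr)$. This is the factor found in \cite{CMPS} for $\Cp^3$, the conifold and the cyclic quivers.

\section{Equations in matrices}\label{examples}

Already the tilings with two nodes give new counting formulas.

\begin{cor}
Let $\sigma$ be a permutation of $\{1,\ldots,n\}$, and fix $d$. The number of $n$-tuples of $d\times d$ matrices over $\F_q$, not necessarily invertible, that satisfy
\[
x_1x_2\cdots x_n=x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(n)}
\]
is a polynomial in $q$. For $n=2g$ and the equation $x_1\cdots x_{2g}=x_{2g}\cdots x_1$, these numbers $a_d(q)$ satisfy
\[
\sum_{d\geq0}\frac{q^{(1-g)d^2}a_d(q)}{|\GL_d(\F_q)|}\,T^d=Y_1(T)\sum_\lambda\ \sum_{\pi,\pi'\prec\lambda}\frac{(-v)^{|\pi|+|\pi'|}\,R_\lambda(\pi,\pi')^{2g+1}}{\cH_\lambda\cH_\pi\cH_{\pi'}}\,T^{|\lambda|},
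\]
where
\[
R_\lambda(\pi,\pi')=\sum_{\pi,\pi'\subset\rho\subset\lambda}\cH_\rho\,v^{-\binom{2|\lambda|-2|\rho|}2}\,q^{C(\lambda)-C(\rho)}\,\Phi(\lambda,\rho,\pi)\,\Phi(\lambda,\rho,\pi').
\]
\end{cor}

\begin{proof}
Glue two polygons with boundary words $x_0x_1\cdots x_n$ and $x_0x_{\sigma(1)}\cdots x_{\sigma(n)}$ along their equally labelled sides. The result is the quiver of a brane tiling with one node of each colour, and $\{x_0\}$ is a perfect matching. The variety $X_{d\delta}$ in the proof of Theorem \ref{complex} is the variety of solutions. This gives the first claim.

For the reversed word, the tiles correspond to the orbits of the square of a cycle of length $2g+1$. So there is one tile, and the genus is $g$. In Definition \ref{statesum} the sums over the $2g+1$ partitions $\rho_a$ are then independent, and each is equal to $R_\lambda(\pi,\pi')$. The formula follows from Theorem \ref{finite}.
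\end{proof}

We work out the first two coefficients of $Z$ for this tiling. Put $N=2g+1$, $u_1=q-1$ and $u_2=q^2-1$. The function $R_\lambda$ is symmetric, with the values
\begin{gather*}
R_{(1)}(\emptyset,\emptyset)=v,\qquad R_{(2)}(\emptyset,\emptyset)=q^2,\qquad R_{(2)}(\emptyset,(1))=u_2,\\
R_{(2)}((1),(1))=u_1(q^2+q-1)/q,\qquad R_{(1,1)}((1),(1))=u_1,
\end{gather*}
and $R_\lambda(\lambda,\pi')=\cH_\lambda$. These give $Z_1=q^{-g}\bigl(q^N-q(q-2)u_1^{N-2}\bigr)/u_1$ and
\begin{multline*}
Z_2=\frac q{u_1u_2}\Bigl(q^{2N}-\frac{2qu_2^N}{u_1}+\Bigl(\frac{u_1}q\Bigr)^{N-2}(q^2+q-1)^N+q^3u_1^{N-2}\\
+(2-q^2)(u_1u_2)^{N-2}\bigl(q^{2-N}+q^{5-2N}\bigr)\Bigr).
\end{multline*}
For $q=2$ we have $Y_1(T)=1+(9/4)^{g-1}T^2+\cdots$. When $g=1$ we find $Z_2=41/3$, and hence the $88$ commuting pairs of $2\times2$ matrices over $\F_2$. When $g=2$ we find $Z_2=7075/24$, and hence $28516$ solutions of $x_1x_2x_3x_4=x_4x_3x_2x_1$. A direct count, sorting the solutions by the Kronecker type of the pair $(x_2x_3,x_3x_2)$, gives the same number.

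\section{Final remarks}

\begin{rem}
Theorem \ref{finite} extends to potentials in which some of the $z_f$ vanish. At such a node the function to be expanded is the constant $1$, which is the character of the functor attached to the trivial group $G_0$. So $\pi_f$ is empty, and $|\tau|=0$. The same proof shows that the generating series is the part of $Z(x)$ in which $\pi_f=\emptyset$ at these nodes, with no further factor. In this sense a node with coefficient zero is a puncture of the surface.
\end{rem}

\begin{rem}
The proof uses the surface in only one way: each arrow occurs in two terms of the potential, so that its contribution is an inner product of two matrix coefficients. This is why consistency plays no part, and why the formula also holds on the sphere, where consistent tilings do not give 3-Calabi--Yau algebras \cite{Dav11}. The perfect matching is needed only to pass from exponential sums to complex varieties.
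\end{rem}

We end with what the method does not give. It computes $E$-polynomials, and not classes in the Grothendieck ring of varieties or individual Betti numbers. The state sum also contains cancellations. It determines the attractor invariants, but we have not deduced from it their vanishing on the torus, as conjectured in \cite{MP}. Hausel and Rodriguez-Villegas proposed a two-parameter deformation of $H_g$ as a formula for the mixed Hodge polynomials of the varieties $\mathcal M_n$. In view of Corollary \ref{jump}, it is natural to ask for a matching deformation of the weights in Definition \ref{statesum} that computes the mixed Hodge polynomials of the BPS cohomology of a brane tiling.

\end{document}
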